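\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\D{\mathbb D}
\newcommand\e\varepsilon
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\J{\mathcal J}
\newcommand\PP{\mathcal P}
\newcommand\W{\mathcal W}
\newcommand\weakto\rightharpoonup
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\dive{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Prescribing $Q$--curvature on orbifolds]{A sharp existence criterion for the $Q$--curvature prescription problem on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

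\begin{document}

\begin{abstract}
We study the prescribed $Q$--curvature equation
$$P_gu+Q_g=fe^{nu}$$
on a compact Riemannian orbifold of even dimension $n\ge4$ with arbitrary singular set. We assume that the kernel of $P_g$ consists of the constants and that the total $Q$--curvature is positive and non--resonant.

We prove that the equation is solvable for every positive $f$ if and only if an explicit arithmetic condition on the orders of the isotropy groups holds. The condition is automatic when infinitely many points have isotropy of maximal order. This gives orbifold and equivariant versions of the theorem of Djadli and Malchiodi on metrics of constant $Q$--curvature. We also construct a four--dimensional orbifold on which that theorem fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a compact connected Riemannian orbifold of even dimension $n\ge4$. Each point $x$ has a neighborhood of the form $\widetilde B/\Gamma_x$, where $\widetilde B\subset\R^n$ is a ball, $\Gamma_x\subset O(n)$ is a finite group and $g$ lifts to a smooth invariant metric on $\widetilde B$. No restriction is placed on the isotropy groups $\Gamma_x$; in particular, they may contain reflections. We are interested in the equation
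\begin{equation}\label{eq}
Pu+Q=fe^{nu}\qquad\text{on }X,
\end{equation}
where $P=P_g$ is the critical GJMS operator \cite{gjms}, $Q=Q_g$ is Branson's $Q$--curvature \cite{branson} and $f$ is a smooth function.

A function $u$ solves \eqref{eq} exactly when the metric $e^{2u}g$ has $Q$--curvature $f$. The operator $P$ is self--adjoint, annihilates the constants and differs from $(-\Delta)^{n/2}$ by terms of order at most $n-2$. For $n=4$ it is the Paneitz operator, and
\begin{equation}\label{paneitz}
Pu=\Delta^2u-\dive\Big(\Big(\frac23Rg-2\Ric\Big)\nabla u\Big),\qquad Q=\frac16\big(-\Delta R+R^2-3|\Ric|^2\big).
\end{equation}
The total $Q$--curvature is a conformal invariant, which we measure in units of its value on the round sphere:
$$\kappa:=\int_XQ,\qquad\Lambda:=(n-1)!\,|S^n|,\qquad\tau:=\frac\kappa\Lambda.$$

\medskip

On closed manifolds, metrics of constant $Q$--curvature were found by Chang and Yang \cite{cy} for $n=4$, and by Brendle \cite{brendle} in higher dimensions, when $P\ge0$, $\ker P=\R$ and $\tau<1$. Djadli and Malchiodi \cite{dm} showed that for $n=4$ it is enough to assume $\ker P=\R$ and $\tau\notin\N=\{1,2,\dots\}$. Ndiaye extended their theorem to higher dimensions \cite{nd1} and to manifolds with boundary \cite{nd2}. Symmetries have been used to enlarge the range in which the energy is coercive, see \cite{bfr}.

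Singularities change the picture. Viaclovsky \cite{via} proved that the Yamabe problem is not always solvable on orbifolds. On surfaces with conical points, the analogue of \eqref{eq} is treated in \cite{troy,bdm,cm,carlotto}, and obstructions are given in \cite{bm}. In higher dimensions, the results of \cite{fm,jsy} concern isolated singularities of the conformal factor on a smooth manifold. The singular set of an orbifold is instead a union of strata of many dimensions, which meet one another. To our knowledge, outside the coercive range no existence theorem was available in this setting, apart from the cases that reduce to manifolds with or without boundary.

\medskip

In this paper we determine exactly when all positive functions can be prescribed. Define the \emph{weight} of a point $x$ and of a finite set $F\subset X$ by
$$w(x):=\frac1{|\Gamma_x|},\qquad w(F):=\sum_{x\in F}w(x).$$
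The role of $\N$ is now played by the discrete set
$$\W:=\{w(F):\ F\subset X\text{ finite and nonempty}\},$$
and our standing assumption is
\begin{equation}\label{H}
\ker P=\R,\qquad\tau>0,\qquad\tau\notin\W.\tag{H}
\end{equation}
No sign condition is imposed on $P$. We fix a point $p$ whose isotropy group has maximal order, and we set $w_0:=w(p)=\min_Xw$.

\begin{theorem}\label{main}
Assume \eqref{H}. Then \eqref{eq} has a smooth solution for every smooth $f>0$ if and only if there is a finite, possibly empty, set $F\subset X\setminus\{p\}$ such that
\begin{equation}\label{C}
\boxed{w(F)<\tau<w(F)+w_0.}\tag{C}
\end{equation}
\end{theorem}

Condition \eqref{C} does not depend on the choice of $p$, and it involves neither the topology of $X$ nor that of its singular set. For example, if $p$ is the only singular point, it says that the fractional part of $\tau$ is smaller than $1/|\Gamma_p|$. If there are infinitely many points of weight $w_0$, we may take $F$ to consist of $\lfloor\tau/w_0\rfloor$ of them, and we obtain the following.

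\begin{corollary}\label{constant}
Assume \eqref{H}, and suppose that infinitely many points of $X$ have isotropy of maximal order. Then $g$ is conformal to an orbifold metric of constant $Q$--curvature.
\end{corollary}

When all isotropy groups are trivial, this is the result of \cite{nd1,dm} for positive total curvature in even dimensions. Applied to a quotient $M/\mathsf G$, where an orbit $O$ has weight $|O|/|\mathsf G|$, Theorem \ref{main} settles the equivariant problem.

\begin{corollary}\label{equivariant}
Let $\mathsf G$ be a finite group of isometries of a closed connected manifold $M$ of even dimension $n\ge4$, with $\ker P=\R$ and $0<\Lambda^{-1}\int_MQ\notin\N$. Let $O$ be an orbit of least cardinality. Then every smooth positive invariant function is the $Q$--curvature of an invariant conformal metric if and only if there is a finite invariant set $F\subset M\setminus O$ with
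$$|F|<\frac1\Lambda\int_MQ<|F|+|O|.$$
\end{corollary}

One could still hope that constant functions can always be prescribed under \eqref{H}. This is false.

\begin{theorem}\label{counter}
There is a compact four--dimensional Riemannian orbifold, with four isolated singular points, which satisfies \eqref{H} and has no conformal orbifold metric of constant $Q$--curvature.
\end{theorem}

\medskip

The existence proof follows the min--max scheme of \cite{dm}, in which low energy sublevels are compared with a space of barycenters. Here the relevant space is
\begin{equation}\label{bary}
\B_\tau:=\{\sigma\in\PP:\ \supp\sigma\text{ is finite and }w(\supp\sigma)<\tau\},
\end{equation}
where $\PP$ is the set of probability measures on $X$. Barycenters with finitely many weighted points were introduced by Carlotto and Malchiodi \cite{cm}; see \cite{ahwz} for a recent use in higher dimensions. On surfaces, Carlotto \cite{carlotto} proved that these spaces are contractible exactly when they are cones with vertex at a lightest point. Barycenters in which an interior point counts as two boundary points are studied in \cite{akn}, and in \cite{bls}, where the interior is coned off to a fixed boundary point.

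In our case the atoms move among arbitrarily many strata. We also use a cone with vertex at a lightest point, and the new observation concerns what is left when this cone is removed from $\B_\tau$. By Lagrange's theorem, a point that falls into a deeper stratum loses at least half of its weight. As a consequence, \emph{the complement of the cone is a disjoint union of manifolds without boundary}, and each of them carries a nonzero cohomology class. Condition \eqref{C} says that this complement is nonempty, unless $\B_\tau$ itself is empty. When \eqref{C} fails, a Poho\v zaev identity at $p$ rules out solutions for suitable $f$.

\medskip

Section 2 contains the blow--up analysis. In Section 3 we describe the functions with very negative energy. Section 4 proves that \eqref{C} is sufficient. Section 5 proves that it is necessary, together with Theorem \ref{counter}.

\medskip

{\bf Notations.} We write $d$ for the distance on $X$ and $B_r(x)$ for its balls. A \emph{chart at $x$} is always a small ball $\widetilde B$ with $g$--normal coordinates $\xi$ centered over $x$, and lifts to $\widetilde B$ carry a tilde. A function is smooth if its lifts are. If $\phi$ is supported in a chart at $x$, then
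$$\int_X\phi=w(x)\int_{\widetilde B}\widetilde\phi.$$
Sobolev embeddings and elliptic estimates hold on $X$ as on a closed manifold, by lifting to charts.

The convex set $\PP$ is compact for the weak topology, which we metrize by the $1$--Wasserstein distance. Cohomology is \v Cech cohomology with coefficients in $\Z_2$, for which we refer to \cite[Chapter 6]{spanier}. The letter $C$ stands for positive constants which may change at each occurrence.

\section{A blow--up analysis on orbifolds}

Assume $\ker P=\R$, and let $G(\cdot,z)$ be the zero--average solution of $PG=\delta_z-|X|^{-1}$. The kernel $G$ is symmetric. We set $K:=\frac\Lambda2G$, and we denote a kernel and its integral operator by the same letter.

\begin{lemma}\label{green}
The functions $K$ and $\nabla_yK$ are bounded on $\{d(y,z)\ge\delta\}$ for each $\delta>0$. In a small chart at any point $x$,
\begin{equation}\label{K}
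K(y,z)=\sum_{\gamma\in\Gamma_x}\log\frac1{\widetilde d(\widetilde y,\gamma\widetilde z)}+E(y,z),\qquad|E|+|\nabla_yE|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_z$ be the sum in \eqref{K}, multiplied by a fixed cut--off function which equals $1$ on a slightly larger chart. In $\R^n$ one has $(-\Delta)^{n/2}\log\frac1{|\xi|}=\frac\Lambda2\delta_0$. Using normal coordinates at the points $\gamma\widetilde z$, we get
$$PL_z=\frac\Lambda2\delta_z+O\big(d(\cdot,z)^{2-n}\big).$$
Fix $q\in\big(\frac n{n-1},\frac n{n-2}\big)$. The error is bounded in $L^q$, so $K(\cdot,z)-L_z$ is bounded in $W^{n,q}(X)\subset C^1(X)$, uniformly in $z$. Both assertions follow.
\end{proof}

At least $|\Gamma_y|$ terms of the sum in \eqref{K} are equal to $\log\frac1{d(y,z)}$, and none is larger. Covering $X$ with finitely many charts, we obtain
\begin{equation}\label{Kbounds}
\frac1{w(y)}\log\frac1{d(y,z)}-C\le K(y,z)\le\frac1{w_0}\log\frac1{d(y,z)}+C,\qquad|\nabla_yK|\le\frac C{d(y,z)}.
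\end{equation}

If $f>0$ and $u$ solves \eqref{eq}, then $\sigma:=\kappa^{-1}fe^{nu}dv_g$ belongs to $\PP$, and $u=2\tau K\sigma-GQ$ up to a constant. Hence $\sigma$ is proportional to $he^{2n\tau K\sigma}dv_g$, with $h:=fe^{-nGQ}$.

We need to perturb all the data of this equation. In the rest of the section we consider:
\begin{itemize}
\item smooth metrics $g_j$, bounded in $C^2$ and converging to $g$ in $C^1$;
\item symmetric kernels $K_j$ satisfying the conclusions of Lemma \ref{green} for the distance of $g_j$, with charts and constants independent of $j$;
\item smooth functions $h_j>0$ and numbers $\tau_j\to\tau_\infty>0$;
\item measures $\sigma_j\in\PP$ with smooth densities, such that $\sigma_j\weakto\sigma$ and
\end{itemize}
\begin{equation}\label{seq}
\sigma_j=\frac{h_je^{nv_j}}{Z_j}\,dv_{g_j},\qquad v_j=2\tau_jK_j\sigma_j,\qquad Z_j=\int_Xh_je^{nv_j}dv_{g_j}.
\end{equation}
The bounds \eqref{Kbounds} hold uniformly for the $K_j$. In particular, $v_j\ge-C$.

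The main result of the section is the following alternative, which for a fixed closed manifold goes back to \cite{dr,mal,mart}.

\begin{theorem}\label{compact}
Suppose that $\log h_j$ is bounded in $C^1(X)$. Then one of the following holds:
\begin{enumerate}
\item the densities of $\sigma_j$ are bounded in $L^q(X)$ for every $q<\infty$;
\item $\tau_\infty\sigma=\sum_{x\in F}w(x)\delta_x$ for a finite set $F$, and so $\tau_\infty\in\W$.
\end{enumerate}
\end{theorem}

The proof rests on two local lemmas. The first is an estimate of Brezis--Merle type \cite{breme}.

\begin{lemma}\label{small}
If $\sigma(\{x\})=0$ and $1\le q<\infty$, then $e^{nv_j}$ is bounded in $L^q$ near $x$.
\end{lemma}

\begin{proof}
Given $\e>0$, choose $r<\frac13$ so that $B:=B_{2r}(x)$ satisfies $\sigma_j(B)\le\e$ for large $j$. By \eqref{Kbounds}, for $y\in B_r(x)$ we have
$$v_j(y)\le C_r+C_0\int_B\log\frac1{d(y,z)}\,d\sigma_j(z),$$
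with $C_0$ independent of $r$. Jensen's inequality gives
$$e^{nqv_j(y)}\le C\int_Bd(y,z)^{-nqC_0\e}\,\frac{d\sigma_j(z)}{\sigma_j(B)}.$$
We choose $\e$ with $qC_0\e<1$ and integrate in $y$.
\end{proof}

The second lemma computes the atoms of $\sigma$, by the symmetrization method used in dimension two in \cite{os}. Its one--sided part will be needed in Section 5.

\begin{lemma}\label{poho}
Let $x\in X$ and $m:=\sigma(\{x\})$. If the radial derivative of $\log h_j$ is uniformly bounded from above in a chart at $x$, then $\tau_\infty m\le w(x)$. If it is also uniformly bounded from below, then $\tau_\infty m\in\{0,w(x)\}$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. For small $r$, the vector field $Y:=\chi(|\xi|/r)\,\xi\cdot\partial_\xi$ is $\Gamma_x$--invariant. Integrate the $g_j$--divergence of $h_je^{nv_j}Y$ and use the symmetry of $K_j$. This yields
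\begin{equation}\label{identity}
\int_X\big(\dive_{g_j}Y+Y\log h_j\big)\,d\sigma_j+n\tau_j\iint_{X\times X}T_j\,d\sigma_j\,d\sigma_j=0,
\end{equation}
where $T_j(y,z):=Y(y)\cdot\nabla_yK_j+Y(z)\cdot\nabla_zK_j$.

By the first variation formula, the derivative of $\log\widetilde d_j(\widetilde y,\gamma\widetilde z)$ along the flow of $Y$ is the average of $g_j(\nabla_{\dot c}Y,\dot c)$ over the unit--speed geodesic $c$ joining the two points. We have $|Y|\le Cr$ and $|\nabla Y|\le C$ everywhere, and $\nabla Y=\mathrm{Id}+O(r)$ for $|\xi|\le3r$. Therefore \eqref{K} and \eqref{Kbounds} show that, for large $j$:
\begin{itemize}
\item $|T_j|\le C$ everywhere, with $C$ independent of $r$;
\item $T_j=-1/w(x)+O(r)$ on $B_r(x)\times B_r(x)$;
\item $|T_j|\le C\sqrt r$ if one of the two points lies outside $B_{\sqrt r}(x)$.
\end{itemize}
Writing $m_j:=\sigma_j(B_r(x))$, identity \eqref{identity} becomes
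$$nm_j-\frac{n\tau_j}{w(x)}m_j^2+\int_XY\log h_j\,d\sigma_j=O\Big(\sqrt r+\sigma_j\big(B_{\sqrt r}(x)\setminus B_r(x)\big)\Big).$$
The right--hand side tends to zero if we let first $j\to\infty$ and then $r\to0$. Under the first assumption $Y\log h_j\le Cr$, and we obtain $\tau_\infty m^2\le w(x)m$. Under the second, $|Y\log h_j|\le Cr$ and we obtain equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Since $v_j\ge-C$, the numbers $Z_j$ are bounded away from zero. If $\sigma$ has no atoms, Lemma \ref{small} gives (1).

Otherwise, by Lemma \ref{poho} each atom $x$ has mass $w(x)/\tau_\infty$, so there are finitely many. Fix one of them, and take $y\ne x$ close to $x$. By \eqref{K},
$$K_j(y,z)\ge\frac1{w(x)}\log\frac1{d(x,y)}-C\qquad\text{whenever }d(x,z)<d(x,y).$$
Hence $\liminf_jv_j(y)\ge2\log\frac1{d(x,y)}-C$. As $d(x,\cdot)^{-2n}$ is not integrable, Fatou's lemma gives $Z_j\to\infty$. Lemma \ref{small} now shows that $\sigma$ vanishes near every point which is not an atom, and (2) follows.
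\end{proof}

\section{An Adams type inequality}

In this section and the next we assume \eqref{H} and fix a smooth $f>0$. Let $H$ be the space of functions in $H^{n/2}(X)$ with zero average. It splits as $H_+\oplus H_-$ according to the sign of the eigenvalues of $P$. The space $H_-$ is finite--dimensional and consists of smooth functions. We write $u=u_++u_-$ and use the equivalent norm $\|u\|^2:=\langle Pu_+,u_+\rangle-\langle Pu_-,u_-\rangle$.

Up to additive constants, the solutions of \eqref{eq} are the critical points of
\begin{equation}\label{J}
\boxed{\J(u):=\frac12\|u_+\|^2-\frac12\|u_-\|^2+\int_XQu-\frac\kappa n\log\int_Xfe^{nu}.}
\end{equation}
To each $u\in H$ we associate the measure $\sigma_u\in\PP$ proportional to $fe^{nu}dv_g$. Our goal here is the following.

\begin{proposition}\label{conc}
If $\J(u_j)\to-\infty$, $\|(u_j)_-\|\le1$ and $\sigma_{u_j}\weakto\sigma$, then $\sigma\in\B_\tau$.
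\end{proposition}

Let $D:=\Delta^{n/4}$ if $n/2$ is even, and $D:=\nabla\Delta^{(n-2)/4}$ otherwise. The inequality of Adams \cite{adams}, in the form due to Fontana \cite{fontana}, states that on a closed $n$--manifold
$$\int\exp\Big(\frac{n\Lambda}2\phi^2\Big)\le C\qquad\text{whenever}\quad\int\phi=0,\quad\int|D\phi|^2\le1.$$
On an orbifold the local constant depends on the isotropy.

\begin{lemma}\label{adams}
If $\phi\in H^{n/2}(X)$ is supported in a fixed small chart at $x$, then
\begin{equation}\label{local}
\log\int_Xe^{n\phi}\le\frac n{2\Lambda w(x)}\int_X|D\phi|^2+C\big(1+\|\phi\|_{L^1}\big).
\end{equation}
Moreover, $\log\int_Xe^{nu}\le C\big(1+\|u\|^2_{H^{n/2}}\big)$ for all $u\in H^{n/2}(X)$.
\end{lemma}

\begin{proof}
Embed $\widetilde B$ isometrically in a closed $n$--manifold and extend $\widetilde\phi$ by zero. Apply Fontana's inequality to $\widetilde\phi$ minus its average, together with
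$$ns\le\frac{n\Lambda s^2}{2A}+\frac{nA}{2\Lambda},\qquad A:=\int_{\widetilde B}|D\widetilde\phi|^2=\frac1{w(x)}\int_X|D\phi|^2.$$
This gives \eqref{local}. The second assertion follows from a partition of unity and H\"older's inequality.
\end{proof}

In particular, $\J$ is of class $C^1$ and bounded on bounded sets, and the map $u\mapsto e^{nu}$ is compact from $H$ to $L^2(X)$. The next argument is a version of the improved inequalities of \cite{chenli,dm}.

\begin{proof}[Proof of Proposition \ref{conc}]
Necessarily $a_j:=\|u_j\|\to\infty$. Since $\J(u_j)\le0$ for large $j$,
\begin{equation}\label{lower}
\frac\kappa n\log\int_Xfe^{nu_j}\ge\Big(\frac12-o(1)\Big)a_j^2.
\end{equation}
Along a subsequence, $u_j/a_j=\phi+\phi_j$ with $\phi_j\weakto0$ in $H$, and $|D\phi_j|^2dv_g$ converges weakly to a measure $\mu$. Lower order terms vanish in the limit, so $\mu(X)=\lim\|\phi_j\|^2\le1$. Writing $\phi$ as a smooth function plus one of arbitrarily small norm, we see from Lemma \ref{adams} that
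\begin{equation}\label{littleo}
\log\int_Xe^{s\phi}\le o(s^2)\qquad\text{as }s\to\infty.
\end{equation}

Let $x\in\supp\sigma$ and $q>1$. Let $\chi$ be a cut--off function with values in $[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. The numbers $\sigma_{u_j}(B_r(x))$ stay away from zero. Therefore H\"older's inequality, \eqref{littleo} and \eqref{local} give
\begin{align*}
\log\int_Xfe^{nu_j}&\le\log\int_{B_r(x)}e^{nu_j}+C\le\frac1q\log\int_Xe^{nqa_j\chi\phi_j}+o(a_j^2)\\
&\le\Big(\frac{nq}{2\Lambda w(x)}\int_X\chi^2d\mu+o(1)\Big)a_j^2.
\end{align*}
Compare this with \eqref{lower}, and let $q\to1$ and $r\to0$. We find $w(x)\le\tau\mu(\{x\})$. Thus $\supp\sigma$ is finite and has weight at most $\tau$. Equality is excluded because $\tau\notin\W$.
\end{proof}

\section{Existence of saddle--type solutions}

We now prove that \eqref{C} is sufficient. As in \cite{dm}, the negative eigenvalues of $P$ are taken into account by joining $\B_\tau$ with a sphere. Let $\D$ be the closed unit ball of $H_-$, and set
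$$\boxed{\A:=(\B_\tau\times\D)\cup(\PP\times\partial\D)\subset\PP\times\D.}$$
Here $\partial\D=\emptyset$ if $H_-=\{0\}$. Define $\Psi:H\to\PP\times\D$ by
$$\Psi(u):=\big(\sigma_u,\rho(u_-)\big),\qquad\rho(z):=\frac z{\max\{1,\|z\|\}}.$$

\begin{proposition}\label{link}
Assume \eqref{H} and \eqref{C}. There are $M>0$ and a continuous map $\Phi:\PP\times\D\to H$ such that:
\begin{enumerate}
\item $\J\circ\Phi\le-M-2$ on $\A$;
\item $\max\J\circ\Theta\ge-M$ for every continuous $\Theta:\PP\times\D\to H$ which agrees with $\Phi$ on $\A$.
\end{enumerate}
\end{proposition}

Granting this for the moment, we conclude by Struwe's monotonicity argument \cite{struwe}.

\begin{proof}[Proof of Theorem \ref{main}: sufficiency of \eqref{C}]
For $t\ge0$ let $\J_t(u):=\J(u)+\frac t2\|u_+\|^2$. Let $c(t)$ be the infimum of $\max\J_t\circ\Theta$ over the maps $\Theta$ in Proposition \ref{link}. The function $c$ is finite and nondecreasing, and $c\ge-M$. For small $t$ we have $\J_t\circ\Phi\le-M-1$ on $\A$.

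Fix a small $t>0$ at which $c$ is differentiable. Take $t_i\searrow t$ and maps $\Theta_i$ with $\max\J_{t_i}\circ\Theta_i\le c(t_i)+t_i-t$. If $u$ lies in the image of $\Theta_i$ and $\J_t(u)\ge c(t)-(t_i-t)$, then for large $i$
$$\frac12\|u_+\|^2=\frac{\J_{t_i}(u)-\J_t(u)}{t_i-t}\le c'(t)+3.$$
Moreover $\max\J_t\circ\Theta_i\to c(t)$. It follows that $\J_t$ has a Palais--Smale sequence at level $c(t)$ along which $u_+$ is bounded. Indeed, otherwise the quantitative deformation lemma \cite[Lemma 2.3]{willem} would push $\Theta_i$ below $c(t)$ without changing it on $\A$. Testing $\J_t'(u)$ with $u_-$ shows that $u_-$ is bounded too. By the compactness of $u\mapsto e^{nu}$, a subsequence converges to a critical point $u_t$ of $\J_t$, which is smooth by elliptic regularity.

Let $G_-$ be the smooth kernel of the restriction of $G$ to $H_-$. The equation for $u_t$ reads
$$u_t=\frac1{1+t}(G+tG_-)(\kappa\sigma_{u_t}-Q).$$
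Along a sequence $t\to0$, this is of the form \eqref{seq}, with kernels $K+\frac{t\Lambda}2G_-$, parameters $\tau/(1+t)$, and functions $h_j$ whose logarithms are bounded in $C^1$. Since $\tau\notin\W$, Theorem \ref{compact} shows that the densities of $\sigma_{u_t}$ are bounded in $L^2$. Hence $u_t$ is bounded in $H^n(X)$, and a subsequence converges uniformly to a critical point of $\J$. After adding a constant, this is a smooth solution of \eqref{eq}.
\end{proof}

It remains to prove Proposition \ref{link}. We begin with the topology of $\B_\tau$, which is governed by one local fact. In a chart at $x$, the isotropy group of each point is a subgroup of $\Gamma_x$. Therefore
\begin{equation}\label{double}
\text{for $y$ near $x$,}\qquad\text{either}\quad w(y)=w(x)\quad\text{or}\quad w(y)\ge2w(x).
\end{equation}
The points of the first kind are those fixed by $\Gamma_x$. They form a Euclidean ball $S_x$, possibly of dimension zero.

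\begin{lemma}\label{drop}
Let $\sigma_j\in\B_\tau$ converge to $\sigma\in\PP$. Then $\supp\sigma$ is a finite set $\{x_1,\dots,x_k\}$. Given disjoint charts at these points, for each large $j$ one of the following holds:
\begin{enumerate}
\item $\supp\sigma_j$ consists of exactly one point of each $S_{x_i}$;
\item $w(\supp\sigma_j)\ge w(\supp\sigma)+w_0$.
\end{enumerate}
In particular, $\B_\tau$ is compact.
\end{lemma}

\begin{proof}
The supports of the $\sigma_j$ have at most $\tau/w_0$ points, so the same is true for $\sigma$. For large $j$, the chart at $x_i$ contains an atom $y_i$ of $\sigma_j$. By \eqref{double}, either $y_i\in S_{x_i}$, or $w(y_i)\ge2w(x_i)\ge w(x_i)+w_0$. Any further atom of $\sigma_j$ has weight at least $w_0$. This proves the alternative. In both cases $w(\supp\sigma)\le w(\supp\sigma_j)<\tau$, so $\B_\tau$ is closed.
\end{proof}

\begin{proposition}\label{topology}
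Let $w_0<\tau\notin\W$. If \eqref{C} holds, then $\widetilde H^*(\B_\tau)\ne0$. If \eqref{C} fails, then $\B_\tau$ is contractible.
\end{proposition}

\begin{proof}
The set
$$\mathcal C:=\Big\{\sigma\in\B_\tau:\ \frac{\sigma+\delta_p}2\in\B_\tau\Big\}$$
is compact and star--shaped with respect to $\delta_p$. Since $\tau\notin\W$, its complement in $\B_\tau$ is
$$\mathcal U=\{\sigma\in\B_\tau:\ p\notin\supp\sigma,\ \ \tau-w_0<w(\supp\sigma)<\tau\}.$$
Thus $\mathcal U\ne\emptyset$ exactly when \eqref{C} holds. This proves the second assertion.

Let $\sigma=\sum_{i=1}^kt_i\delta_{x_i}\in\mathcal U$, with distinct $x_i$ and all $t_i>0$. For a sequence in $\B_\tau$ converging to $\sigma$, case (2) of Lemma \ref{drop} cannot occur, because it would give a weight larger than $\tau$. Hence the continuous injection
$$(y_1,\dots,y_k,s)\mapsto\sum_{i=1}^ks_i\delta_{y_i},\qquad y_i\in S_{x_i},\quad s_i>0,\quad\sum_is_i=1,$$
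maps each small compact neighborhood of $(x_1,\dots,x_k,t)$ homeomorphically onto a neighborhood of $\sigma$ in $\B_\tau$.

So $\mathcal U$ is locally Euclidean, and each of its components $\mathcal U_\alpha$ is a manifold without boundary. As $\mathcal C$ is contractible,
$$\widetilde H^*(\B_\tau)\cong H^*(\B_\tau,\mathcal C)\cong H_c^*(\mathcal U)=\bigoplus_\alpha H_c^*(\mathcal U_\alpha).$$
By Poincar\'e duality, each summand equals $\Z_2$ in degree $\dim\mathcal U_\alpha$.
\end{proof}

Next we construct test functions. The usual ones would require estimates at all the scales at which the atoms approach the strata. We avoid these by using functions which depend linearly on the measure. For large $\lambda$ and $\sigma\in\PP$, set
$$k_\lambda(y,z):=\frac{(1-\lambda d(y,z))^+}{\int_X(1-\lambda d(\cdot,z))^+},\qquad\sigma^\lambda:=\int_Xk_\lambda(\cdot,z)\,d\sigma(z),\qquad\varphi^\lambda_\sigma:=2\tau K\sigma^\lambda.$$
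Then $\sigma^\lambda$ is a probability density, and $\sigma\mapsto\varphi^\lambda_\sigma$ is continuous from $\PP$ to $H$. By \eqref{Kbounds}, $\varphi_\sigma^\lambda$ is bounded in $L^1$ uniformly in $\sigma$ and $\lambda$. Hence $(\varphi_\sigma^\lambda)_-$ is bounded as well.

\begin{lemma}\label{test}
As $\lambda\to\infty$, uniformly for $\sigma\in\B_\tau$,
$$\J(\varphi^\lambda_\sigma)\to-\infty\qquad\text{and}\qquad\int_Xe^{n\varphi_\sigma^\lambda}\to\infty.$$
\end{lemma}

\begin{proof}
We may assume $\B_\tau\ne\emptyset$. Let $\tau'$ be the largest element of $\W$ below $\tau$, and write $\varphi=\varphi^\lambda_\sigma$. Since $w(\supp\sigma)\le\tau'$, some atom $x$ of $\sigma$ has mass at least $w(x)/\tau'$. The lower bound in \eqref{Kbounds} gives
\begin{equation}\label{max}
\max\varphi\ge\varphi(x)\ge\frac{2\tau}{\tau'}\log\lambda-C.
\end{equation}
Since $k_\lambda\le C\lambda^n$, the gradient bound in \eqref{Kbounds} gives $|\nabla\varphi|\le C\lambda$. Integrating over the ball of radius $1/\lambda$ centered at a maximum point, we get
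$$\frac1n\log\int_Xfe^{n\varphi}\ge\max\varphi-\log\lambda-C.$$
Together with \eqref{max}, this proves the second assertion. Finally, $\langle P\varphi,\varphi\rangle=\kappa\int_X\varphi\,\sigma^\lambda\le\kappa\max\varphi$. Therefore
$$\J(\varphi)\le\kappa\Big(\log\lambda-\frac12\max\varphi\Big)+C\le\kappa\Big(1-\frac\tau{\tau'}\Big)\log\lambda+C,$$
which tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
If $\A=\emptyset$, then $H_-=\{0\}$ and $\B_\tau=\emptyset$. In this case $\J$ is bounded from below by Proposition \ref{conc}, and we take $\Phi=0$.

Suppose $\A\ne\emptyset$, and let $\ell:=\dim H_-$. Since $\PP\times\D$ is contractible,
$$\widetilde H^q(\A)\cong H_c^{q+1}\big((\PP\setminus\B_\tau)\times\R^\ell\big)\cong H^{q+1-\ell}(\PP,\B_\tau).$$
This group is nonzero for some $q$. That is clear if $\tau<w_0$, when $\B_\tau=\emptyset$, and it follows from Proposition \ref{topology} if $\tau>w_0$. By the continuity of \v Cech cohomology, a nonzero class extends to the closed $\e$--neighborhood $\mathcal N$ of $\A$ in $\PP\times\D$, for some $\e>0$. Hence the inclusion $\A\hookrightarrow\mathcal N$ is not homotopic to a constant.

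If $\|u_-\|\ge1$, then $\Psi(u)\in\A$. So Proposition \ref{conc} provides $M>0$ such that
\begin{equation}\label{inN}
\J(u)\le-M\quad\Longrightarrow\quad\Psi(u)\in\mathcal N.
\end{equation}

For $\lambda,L\ge1$, set $\Phi(\sigma,z):=(\varphi^\lambda_\sigma)_++Lz$. With $C$ independent of $\lambda$ and $L$, we have
$$\J(\Phi(\sigma,z))\le\J(\varphi_\sigma^\lambda)+C+CL\|z\|-\frac12L^2\|z\|^2.$$
By Lemma \ref{test}, property (1) holds on $\B_\tau\times\D$ for all large $\lambda$, whatever $L$ is.

Now let $\sigma\in\B_\tau$ and $L\|z\|\le1$. Then $\Phi(\sigma,z)-\varphi^\lambda_\sigma$ is uniformly bounded. For $\lambda\ge2/\delta$ we have $\varphi^\lambda_\sigma\le C_\delta$ outside the $\delta$--neighborhood of $\supp\sigma$. By Lemma \ref{test}, the mass of $\sigma_{\Phi(\sigma,z)}$ outside this neighborhood tends to zero uniformly as $\lambda\to\infty$. We may therefore fix $\lambda$ so large that $\sigma_{\Phi(\sigma,z)}$ is within distance $\e$ of a probability measure supported in $\supp\sigma$. Then the whole segment from $\sigma_{\Phi(\sigma,z)}$ to $\sigma$ is within distance $\e$ of $\B_\tau$. Having fixed $\lambda$, we take $L$ so large that (1) also holds on $\PP\times\partial\D$.

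On $\A$, the map $\Psi\circ\Phi(\sigma,z)=(\sigma_{\Phi(\sigma,z)},\rho(Lz))$ is homotopic in $\mathcal N$ to the inclusion. Indeed, first move the first component linearly to $\sigma$. This stays in $\PP\times\partial\D$ when $L\|z\|\ge1$, and in $\mathcal N$ otherwise. Then replace $\rho(Lz)$ with $\rho(sz)$ and let $s$ decrease from $L$ to $1$. This stays in $\A$.

If some $\Theta$ violated (2), then by \eqref{inN} the map $\Psi\circ\Theta$ would extend $\Psi\circ\Phi|_\A$ to the contractible set $\PP\times\D$, with values in $\mathcal N$. The inclusion $\A\hookrightarrow\mathcal N$ would be homotopic to a constant, which is a contradiction.
\end{proof}

\begin{remark}
If $\ker P=\R$ and $\kappa\le0$, a conformal metric of constant $Q$--curvature always exists. For $f=1$, the functional \eqref{J} is coercive on $H_+$ by Jensen's inequality and tends to $-\infty$ on $H_-$. Along a Palais--Smale sequence, $u_-$ is bounded as above, and then the energy bound controls $u_+$. So the saddle point theorem applies.
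\end{remark}

\section{Non--existence of solutions}

The necessity of \eqref{C} and Theorem \ref{counter} both come from the following obstruction.

\begin{proposition}\label{obstruction}
Assume $\ker P=\R$. Let $0<\tau_*\notin\W$, and suppose that \eqref{C} fails with $\tau_*$ in place of $\tau$. Let $h_j>0$ be smooth functions such that:
\begin{enumerate}
\item $\log h_j$ is bounded in $C^1_{\mathrm{loc}}(X\setminus\{p\})$;
\item the radial derivative of $\log h_j$ is uniformly bounded from above in a chart at $p$;
\item $\int_Xh_j\to\infty$.
\end{enumerate}
Then, for large $j$, equation \eqref{seq} with $g_j=g$, $K_j=K$ and $\tau_j=\tau_*$ has no solution.
\end{proposition}

\begin{proof}
Otherwise a subsequence of solutions converges to some $\sigma\in\PP$. By (3) and the bound $v_j\ge-C$, we have $Z_j\to\infty$. By (1) and Lemmas \ref{small} and \ref{poho}, the restriction of $\tau_*\sigma$ to $X\setminus\{p\}$ equals $\sum_{x\in F}w(x)\delta_x$ for a finite set $F$. By (2) and Lemma \ref{poho}, $\tau_*\sigma(\{p\})\le w_0$. Hence
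$$w(F)\le\tau_*\le w(F)+w_0.$$
Both inequalities are strict because $0<\tau_*\notin\W$. So \eqref{C} holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity of \eqref{C}]
Let $\zeta$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set $f_j:=1+j^{n+1}\zeta(j\,d(\cdot,p))$. If \eqref{C} fails, Proposition \ref{obstruction} applies with $\tau_*=\tau$ and $h_j=f_je^{-nGQ}$. Thus \eqref{eq} has no solution for $f=f_j$ and $j$ large.
\end{proof}

For Theorem \ref{counter}, the functions $h_j$ have to be produced by the conformal class itself. We do this with rapid oscillations of the metric, as in the high--frequency limit of general relativity \cite{burnett}. They leave $P$ almost unchanged and subtract a prescribed term from $Q$.

Below, $W^{-2,8}$ is the dual of $W^{2,8/7}(X)$. We regard $P_{g_j}u$ and $Q_{g_j}$ as elements of it by integrating against $dv_{g_j}$.

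\begin{lemma}\label{oscillation}
Let $n=4$ and $\ker P=\R$. Let $\psi=a^2$, where $a$ is smooth and supported away from the singular set. Then there are smooth metrics $g_j$, bounded in $C^2$ and converging to $g$ in $C^1$, such that:
\begin{enumerate}
\item $Q_{g_j}\weakto Q-\psi$ in $W^{-2,8}$;
\item $P_{g_j}\to P$ in norm, as operators from $W^{2,8}$ to $W^{-2,8}$;
\item for large $j$, $\ker P_{g_j}=\R$, and the kernels $K_j$ associated with $P_{g_j}$ satisfy the conclusions of Lemma \ref{green} uniformly in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi=\sum_la_l^2$, a finite sum in which each $a_l$ is smooth and supported in a small ball of the regular part. Near this ball choose a function $\theta_l$ with $d\theta_l\ne0$. After multiplying the $\theta_l$ by suitable constants, we have $d\theta_l\ne\pm d\theta_{l'}$ on overlaps when $l\ne l'$. Choose smooth symmetric trace--free tensors $S_l$ with $S_l(\nabla\theta_l,\cdot)=0$ and $|d\theta_l|^2|S_l|=4$. Set
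$$g_j:=g+j^{-2}\sum_la_l\cos(j\theta_l)S_l.$$
These metrics are bounded in $C^2$ and converge to $g$ in $C^1$.

In the linearization of the Ricci tensor, the divergence and trace terms vanish to leading order. Therefore, uniformly on $X$,
$$\Ric_{g_j}=\Ric_g+\frac12\sum_la_l\cos(j\theta_l)|d\theta_l|^2S_l+O(j^{-1}),\qquad R_{g_j}=R_g+O(j^{-1}).$$
Hence $\Ric_{g_j}\to\Ric_g$ and $|\Ric_{g_j}|^2\to|\Ric_g|^2+2\psi$, weakly$^*$ in $L^\infty$. The coefficients of $\Delta_{g_j}$ converge uniformly. Now (1) follows from \eqref{paneitz}, by moving the Laplacian onto the test function.

For (2), write $P_{g_j}$ as a bilinear form. The leading part $\int\Delta_{g_j}u\,\Delta_{g_j}\phi\,dv_{g_j}$ converges in norm. So does the other part, because its coefficients converge weakly$^*$ and the embeddings $W^{2,q}\subset W^{1,q}$ are compact. It follows that, for large $j$, $P_{g_j}$ is invertible modulo constants, with uniformly bounded inverse.

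For (3) we repeat the proof of Lemma \ref{green}. In each chart the metrics $g_j$ have bounded curvature and injectivity radius bounded from below. Let $r$ be the $g_j$--distance from a point. The Hessian comparison theorem gives $\Delta_{g_j}r=3/r+O(r)$, and so
$$\Delta_{g_j}\log\frac1r=-\frac2{r^2}+O(1),\qquad\Delta_{g_j}\frac1{r^2}=-4\pi^2\delta+O(r^{-2}),$$
uniformly in $j$. Define $L_z$ as in Lemma \ref{green}, using the distance of $g_j$. With $d=d(\cdot,z)$, we obtain
$$P_{g_j}L_z=8\pi^2\delta_z+O(d^{-2})+\dive_{g_j}\big(O(d^{-1})\big)+\Delta_{g_j}\big(O(1)\big).$$
The last three terms are bounded in $W^{-2,8}$ by the Sobolev embeddings. Hence $K_j(\cdot,z)-L_z$ is bounded in $W^{2,8}\subset C^1$, uniformly in $j$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We proceed in three steps. Here $n=4$ and $\Lambda=16\pi^2$.

\smallskip

\textbf{Step 1:} the orbifold.

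Let $\Sigma$ be a cyclic cover of degree five of a torus, branched over two points. It has genus five, and we give it its invariant hyperbolic metric. Let $X:=(\Sigma\times\Sigma)/\Z_5$, with the diagonal action. Then $X$ has four singular points, all of weight $\frac15$, and $\W=\frac15\N$. A finite set $F\not\ni p$ of weight less than $1$ has weight at most $\frac35$. Hence \eqref{C} fails for $\tau_*:=\frac9{10}$.

Let $g$ be the product metric, with the second factor rescaled to curvature $-b$. By \eqref{paneitz}, every eigenvalue of $P$ has the form
$$(\alpha+b\beta)^2+\frac23(1-2b)\alpha+\frac23(b-2)b\beta,$$
where $\alpha,\beta\ge0$ are eigenvalues of $-\Delta_\Sigma$. As a polynomial in $b$, this has constant term $\alpha^2+\frac23\alpha$ and leading coefficient $\beta^2+\frac23\beta$. So $\ker P=\R$ for all but countably many $b$. For $b=1$ we have $Q=\frac23$ and $|X|=\frac15(16\pi)^2$, so $\tau=\frac{32}{15}$. We fix $b$ close to $1$ such that $\ker P=\R$ and $\tau>2$.

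\smallskip

\textbf{Step 2:} there is $\psi$ as in Lemma \ref{oscillation}, with $\int_X\psi=\Lambda(\tau-\tau_*)$, such that the equation
\begin{equation}\label{limit}
Pu+Q-\psi=\Lambda\tau_*\frac{e^{4u}}{\int_Xe^{4u}}
\end{equation}
has no solution.

Fix a nonzero $\eta\in C_c^\infty(1,2)$. In a chart at $p$, define $\psi_j$ by $\widetilde\psi_j\,dv_{\widetilde g}=c_j\eta(j|\xi|)^2d\xi$, with $c_j>0$ chosen to give the required integral. For $\psi=\psi_j$, equation \eqref{limit} takes the form \eqref{seq} with $h_j=e^{4G(\psi_j-Q)}$. We check the assumptions of Proposition \ref{obstruction}.

Assumption (1) follows from Lemma \ref{green}. Away from $p$ we have $G\psi_j\to2(\tau-\tau_*)K(\cdot,p)$. So $\lim h_j\ge c\,d(\cdot,p)^{-40(\tau-\tau_*)}$, and (3) follows from Fatou's lemma.

For (2), write $\widetilde d(\xi,\xi')^2=\sum A_{kl}(\xi,\xi')(\xi-\xi')_k(\xi-\xi')_l$, with $A$ smooth and $A(0,0)=\mathrm{Id}$. Then
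$$\Big|\nabla_\xi\log\frac{\widetilde d(\xi,\xi')}{|\xi-\xi'|}\Big|\le C\frac{|\xi|+|\xi'|}{|\xi-\xi'|}.$$
The averages of the right--hand side over the spheres $\{|\xi'|=s\}$ are uniformly bounded. By \eqref{K}, $\log h_j$ therefore differs from
$$\frac{8c_j}\Lambda\int_{\R^4}\log\frac1{|\xi-\xi'|}\,\eta(j|\xi'|)^2\,d\xi'$$
by a function with uniformly bounded gradient. The last integral is radial and superharmonic on $\R^4$, hence radially nonincreasing. This proves (2), and we take $\psi:=\psi_j$ for one large $j$.

\smallskip

\textbf{Step 3:} conclusion.

Let $g_j$ be the metrics given by Lemma \ref{oscillation} for this $\psi$. Their normalized total $Q$--curvatures $\tau_j$ converge to $\tau_*$. Thus $(X,g_j)$ satisfies \eqref{H} for large $j$.

Suppose that, along a subsequence, there are metrics $e^{2u_j}g_j$ of constant $Q$--curvature. Normalize $u_j$ to have zero average. The probability measures $\sigma_j$ proportional to $e^{4u_j}dv_{g_j}$ solve \eqref{seq} with $\log h_j=-\frac8\Lambda K_jQ_{g_j}$. By Lemma \ref{oscillation}, $\log h_j$ is bounded in $W^{2,8}\subset C^1$, and the kernels $K_j$ meet the requirements of Section 2.

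Since $\tau_*\notin\W$, Theorem \ref{compact} shows that the densities of $\sigma_j$ are bounded in $L^8$. Hence $u_j$ is bounded in $W^{2,8}$. A subsequence converges weakly in $W^{2,8}$ and uniformly, and by Lemma \ref{oscillation} its limit solves \eqref{limit}. This contradicts Step 2. So, for all large $j$, the conformal class of $g_j$ contains no metric of constant $Q$--curvature.
\end{proof}

\end{document}
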